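\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Universal quivers of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quiver is $n$-universal if every quiver on $n$ vertices can be obtained from it by mutating and then deleting vertices. We prove that the smallest $n$-universal quiver has $\frac32n+O(1)$ vertices; the construction of Fomin, Igusa and Lee uses $2n^2-n$. We also obtain planar $n$-universal quivers with $O(n)$ vertices and $O(n)$ arrows.
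\end{abstract}

\maketitle

\section{Introduction}

Quiver mutation, the basic operation in the theory of cluster algebras~\cite{FZ}, can create full subquivers far more complicated than the quiver one starts with. Fomin, Igusa and Lee~\cite{FIL} isolated the extreme form of this phenomenon. They call a quiver \emph{$n$-universal} if mutations, followed by deletion of vertices, can turn it into any prescribed quiver on $n$ vertices. A property that survives these two operations then passes from this one quiver to all $n$-vertex quivers.

The main theorem of~\cite{FIL} provides $n$-universal quivers with $2n^2-n$ vertices and $7n^2-7n$ arrows. To our knowledge, these bounds have not been improved since. Quadratic growth may look unavoidable, as there are $\binom n2$ arrow multiplicities to be adjusted independently. Our main result, proved in Section~\ref{sec:main}, is that the least number $u(n)$ of vertices in an $n$-universal quiver satisfies
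\[
\lfloor 3n/2\rfloor\le u(n)\le \lfloor 3n/2\rfloor+527 .
\]
The lower bound is a rank count. For the upper bound, we show that a fixed number of extra vertices can perform certain row and column operations on an exchange matrix of any size. After each operation these vertices return to their original state, so they can be used again.

The number of arrows can be made linear as well. In Section~\ref{sec:sparse}, we construct, for each $\varepsilon>0$, $n$-universal quivers with $\frac32n+O(n^\varepsilon)$ vertices and $O(n)$ arrows. We also reduce the sizes of planar universal quivers, and of universal quivers coming from plabic graphs, from the $O(n^4)$ of~\cite{FIL} to the optimal order~$O(n)$.

The construction in~\cite{FIL} never mutates at the $n$ vertices that are eventually kept. In Section~\ref{sec:frozen}, we show that under this restriction the optimal number of vertices is $2n+O(1)$, and give an application to skew-symmetrizable matrices.

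\section{Constructing small universal quivers}
\label{sec:main}

We first fix notation. Throughout, $[a]_+=\max(a,0)$.

\begin{definition}
We identify a \emph{quiver} on a finite vertex set $V$ with a skew-symmetric integer matrix $(b_{ij})_{i,j\in V}$; there are $[b_{ij}]_+$ arrows from $i$ to~$j$. The \emph{mutation} at $k\in V$ negates row~$k$ and column~$k$, and replaces each remaining entry $b_{ij}$ by
\begin{equation}
\label{eq:mutation}
b_{ij}+[b_{ik}]_+\,b_{kj}+b_{ik}\,[b_{jk}]_+ .
\end{equation}
\emph{Full subquivers} correspond to principal submatrices. The \emph{sum} of two quivers is obtained by extending their matrices by zeros to the union of the vertex sets, and adding them.
\end{definition}

\begin{definition}
For $X\subseteq V$, we write $Q\sim_X Q'$ if $Q'$ can be obtained from $Q$ by mutating at, and relabeling, vertices outside~$X$. This is an equivalence relation. For $X=\varnothing$ it is \emph{mutation equivalence}, denoted $Q\sim Q'$. Following~\cite{FIL}, we say that $Q$ is \emph{$n$-universal} if each $n$-vertex quiver occurs as a full subquiver of some $Q'\sim Q$.
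\end{definition}

Our computations use the description of mutation in terms of vectors in a lattice, cf.\ Fock and Goncharov~\cite{FG}. We do not require the vectors to be linearly independent.

\begin{definition}
A \emph{skew lattice} is a free abelian group $\Lambda$ of finite rank with an alternating bilinear form $\omega:\Lambda\times\Lambda\to\ZZ$. Direct sums of skew lattices are always orthogonal. A \emph{configuration} is a finite family $\vv=(v_i)_{i\in V}$ of vectors in~$\Lambda$. Its quiver $Q(\vv)$ is given by $b_{ij}=\omega(v_i,v_j)$. If $\vv$ and $\bt$ lie in different direct summands, then
\[
Q(\vv+\bt)=Q(\vv)+Q(\bt),
\]
where both configurations are extended by zeros to the union of their vertex sets.

A subset $R\subseteq V$ is \emph{independent} if the vectors $v_k$, $k\in R$, are pairwise orthogonal. In this case we set, for $z\in\Lambda$,
\[
\psi_R(z)=\sum_{k\in R}[\omega(z,v_k)]_+\,v_k,\qquad \phi_R(z)=z+\psi_R(z).
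\]
The map $\psi_R$ is invariant under translation by the vectors $v_k$, $k\in R$. Hence $\phi_R$ is a bijection, with $\phi_R^{-1}(z)=z-\psi_R(z)$. We denote by $\mu_R\vv$ the configuration consisting of the vectors $-v_k$ for $k\in R$ and $\phi_R(v_i)$ for $i\notin R$.
\end{definition}

\begin{lemma}
\label{lem:vectors}
If $R$ is independent, then $Q(\mu_R\vv)$ is obtained from $Q(\vv)$ by mutating once at each vertex of~$R$.
\end{lemma}

\begin{proof}
For $R=\{k\}$, expanding $\omega(v_i+[b_{ik}]_+v_k,\,v_j+[b_{jk}]_+v_k)$ gives~\eqref{eq:mutation}. The general case follows, since for $k'\in R\setminus\{k\}$ this step changes neither $v_{k'}$ nor any pairing with~$v_{k'}$.
\end{proof}

We can now state the main result.

\begin{theorem}
\label{thm:main}
Let $n\ge2$. There is an $n$-universal quiver with $\lfloor 3n/2\rfloor+527$ vertices. Every $n$-universal quiver has at least $\lfloor 3n/2\rfloor$ vertices.
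\end{theorem}

The construction rests on three lemmas. The first one simulates a game by mutations. The second uses the game to move one chosen vector of a configuration. The third uses such moves to add one vector to another.

\begin{definition}
\label{def:game}
Let $\Gamma$ be a finite graph without loops, with $m_{ij}$ edges between \emph{nodes} $i$ and~$j$. A \emph{position} consists of a configuration $\vv=(v_x)_{x\in V}$ in~$\Lambda$ together with pairwise orthogonal vectors $p_i\in\Lambda$, the \emph{charges} of the nodes. \emph{Firing} a node~$i$ produces a new position:
\[
p_i\mapsto -p_i,\qquad p_j\mapsto p_j+m_{ij}\,p_i\quad(j\ne i),\qquad v_x\mapsto v_x+|\omega(v_x,p_i)|\,p_i .
\]
Order the nodes linearly, and let $\Xi$ be the skew lattice with basis $(\xi_i)$ and $\omega(\xi_i,\xi_j)=m_{ij}$ for $i<j$. The \emph{quiver of the position} is the quiver of the configuration in $\Lambda\oplus\Xi$ consisting of $\vv$ and two further vectors $p_i+\xi_i$, $p_i-\xi_i$ for each node~$i$.
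\end{definition}

\begin{lemma}
\label{lem:game}
If two positions differ by a firing, then their quivers are related by~$\sim_V$.
\end{lemma}

\begin{proof}
Let $i$ be the fired node. The vectors $p_i\pm\xi_i$ are orthogonal to each other, so we may apply Lemma~\ref{lem:vectors} to these two vertices. The result is
\begin{align*}
v_x&\mapsto v_x+2[\omega(v_x,p_i)]_+\,p_i,\\
p_j\pm\xi_j&\mapsto p_j\pm\xi_j+m_{ij}\,p_i+\omega(\pm\xi_j,\xi_i)\,\xi_i\qquad(j\ne i),\\
p_i\pm\xi_i&\mapsto -p_i\mp\xi_i .
\end{align*}
Now apply to all vectors the linear map $z\mapsto z-\omega(z,p_i)p_i-\omega(z,\xi_i)\xi_i$. It is a product of two transvections, so it preserves $\omega$ and does not change the quiver. Since $2[a]_+-a=|a|$, we arrive at the configuration of the new position, with the two vertices of node~$i$ interchanged.
\end{proof}

\begin{example}
\label{ex:rotor}
A \emph{rotor of charge~$p$} is an ordered pair of nodes $(A,A')$ joined by two edges and carrying the charges $p$ and~$-p$. To \emph{turn it forward}, fire $A$ and then~$A'$. Each of them has charge $p$ when fired, and both end up with their original charges. The remaining data change as follows:
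\begin{equation}
\label{eq:turn}
p_j\mapsto p_j+(m_{jA}+m_{jA'})\,p,\qquad v_x\mapsto v_x+2\,|\omega(v_x,p)|\,p .
\end{equation}
To \emph{turn it backward}, fire $A'$ and then~$A$. The effect is~\eqref{eq:turn} with $p$ replaced by~$-p$.
\end{example}

\begin{remark}
The rule for the charges is that of Mozes's numbers game~\cite{Mozes}. Lemma~\ref{lem:game} is a version of the known realization of Weyl groups by mutation sequences; see Inoue, Ishibashi and Oya~\cite{IIO} and references therein. The four vertices of a rotor form the doubled $4$-cycle, which is one of the two gadgets in \cite[Lemma~2.14]{FIL}. Formula~\eqref{eq:turn} extends the calculation made there.
\end{remark}

\begin{definition}
\label{def:selector}
Let $d_1,\dots,d_h\in\Lambda$ be pairwise orthogonal, and put $q=d_1$. Consider the graph with charges (see Figure~\ref{fig:selector}) consisting of
\begin{itemize}
\item a rotor $(A_s,A_s')$ of charge $sq$, for each $s\in\{-1,0,1\}$;
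\item two rotors $(C_j,C_j')$ and $(D_j,D_j')$ of charge $d_j$, for each $j\in\{1,\dots,h\}$;
\item single edges joining $C_j$ to $A_s$, and $D_j$ to $A'_s$, for all $j$ and~$s$.
\end{itemize}
The corresponding $12+8h$ vectors $p_i\pm\xi_i\in\Lambda\oplus\Xi$ form the \emph{selector} $\Sigma(d_1,\dots,d_h)$.
\end{definition}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[line width=0.6pt]
\node (a1) at (0,1) {$A_1$};
\node (a2) at (0,0) {$A_0$};
\node (a3) at (0,-1) {$A_{-1}$};
\node (b1) at (2,1) {$A'_1$};
\node (b2) at (2,0) {$A'_0$};
\node (b3) at (2,-1) {$A'_{-1}$};
\node (c) at (-2,0) {$C_j$};
\node (cc) at (-4,0) {$C'_j$};
\node (d) at (4,0) {$D_j$};
\node (dd) at (6,0) {$D'_j$};
\foreach \k in {1,2,3}{
\draw[double distance=2pt] (a\k)--(b\k);
\draw (c)--(a\k);
\draw (d)--(b\k);}
\draw[double distance=2pt] (c)--(cc);
\draw[double distance=2pt] (d)--(dd);
\end{tikzpicture}
\end{center}
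\caption{The graph of a selector. Only one value of $j$ is shown.}
\label{fig:selector}
\end{figure}

\begin{lemma}
\label{lem:selector}
Let $\Sigma=\Sigma(d_1,\dots,d_h)$, $q=d_1$, and $L=\ZZ d_1+\dots+\ZZ d_h$. Let $\vv=(v_i)_{i\in V}$ be a configuration in~$\Lambda$. Suppose that $x\in V$ and $r\in L$ satisfy
\begin{itemize}
\item $\omega(v_x,q)=1$ and $\omega(v_x,r)=0$;
\item for each $i\ne x$, either $\omega(v_i,q)=0$ or $\omega(v_i,r)\ne0$.
\end{itemize}
Let $\vv'$ be obtained from $\vv$ by adding an element of $4L$ to~$v_x$. Then
\[
Q(\vv\sqcup\Sigma)\sim_V Q(\vv'\sqcup\Sigma).
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:game}. All charges stay in~$L$, and $\omega$ vanishes on $L\times L$. So the pairings of the $v_i$ with elements of $L$ never change.

Turn $(C_j,C'_j)$ forward and $(D_j,D_j')$ backward. By~\eqref{eq:turn}, the effects on $\vv$ cancel, while each $A_s$ gains $d_j$ and each $A_s'$ gains~$-d_j$. The opposite turns have the opposite effect. Thus, for any $p\in L$, we can make $(A_s,A'_s)$ into rotors of charges $p+sq$ without changing anything else.

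Having done so, turn $(A_1,A_1')$ and $(A_{-1},A_{-1}')$ forward once, and turn $(A_0,A_0')$ backward twice. Each of the nodes $C_j,D_j$ gains $(p+q)+(p-q)-2p=0$. We can therefore use their rotors again to restore all the original charges. The net result is that each $v=v_i$ is displaced by
\[
\Delta_p(v)=2|a+b|\,(p+q)+2|a-b|\,(p-q)-4|a|\,p,
\]
where $a=\omega(v,p)$ and $b=\omega(v,q)$. In particular,
\begin{equation}
\label{eq:Delta}
\Delta_p(v)=\begin{cases}
0&\text{if } b=0;\\
4\sgn(a)\,b\,q&\text{if } |a|\ge|b|;\\
4p&\text{if } a=0\text{ and } b=1.
\end{cases}
\end{equation}
Reversing the directions of the four middle turns gives~$-\Delta_p$. Since the values $\Delta_p(v_i)$ never change, we can realize any integer combination of these displacements.

Given $p\in L$, choose an integer $N$ exceeding $|\omega(v_i,p)|+|\omega(v_i,q)|$ for all~$i$. We claim that $\Delta_{p+Nr}-\Delta_{Nr}$ vanishes at each $v_i$ with $i\neq x$. If $\omega(v_i,q)=0$, this is the first case of~\eqref{eq:Delta}. Otherwise $\omega(v_i,r)\ne0$, and the second case applies to both terms, with $\sgn(a)=\sgn\omega(v_i,r)$. At $v_x$, formula~\eqref{eq:Delta} gives
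\[
\Delta_{p+Nr}(v_x)-\Delta_{Nr}(v_x)=\begin{cases}
4p&\text{if }\omega(v_x,p)=0;\\
4q-4Nr&\text{if }p=q.
\end{cases}
\]
Let $L_0=\{p\in L:\omega(v_x,p)=0\}$. Then $r\in L_0$ and $L=L_0+\ZZ q$, so these displacements generate~$4L$.
\end{proof}

A selector moves a vector only in a few fixed directions, and only by multiples of~$4$. We overcome both limitations by adding selectors that take the form of Definition~\ref{def:selector} only after an independent set has been mutated.

\begin{definition}
\label{def:adder}
Let $X$ and $Y=\{y_1,\dots,y_m\}$ be disjoint finite sets. Suppose that each $x\in X$ is given an \emph{address} $(\alpha_x,\beta_x)\in\ZZ^2$. We call $x$ \emph{selectable} if $\alpha_x=1$ and no other element of $X$ has an address that is a nonzero multiple of the address of~$x$.

Let $\Pi$ be the skew lattice with basis $e_1,\dots,e_4,f_1,\dots,f_4$ and
\[
\omega(f_i,e_j)=\delta_{ij},\qquad\omega(e_i,e_j)=\omega(f_i,f_j)=0.
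\]
Form the selectors
\[
\Sigma_1=\Sigma(e_3,e_4,e_1,e_2),\qquad
\Sigma_2,\ \Sigma_3=\Sigma(e_3,e_4,f_1,f_2),\qquad
\Sigma_4=\Sigma(e_3,e_4,e_1),
\]
using a separate lattice $\Xi_j$ for each~$\Sigma_j$. The \emph{adder} $\bt(X,Y)$ is the following configuration in $\Pi\oplus\Xi_1\oplus\dots\oplus\Xi_4$:
\begin{itemize}
\item each $x\in X$ carries $t_x=\alpha_x(f_2+f_3)+\beta_xf_4$;
\item each $y_k$ in $\overline Y=\{y_0\}\cup Y$, where $y_0$ is a new vertex, carries $t_{y_k}=f_1+4kf_2$;
\item three new vertices, forming a set $S$, carry $e_1$, $e_2$, and $e_1+e_2$;
\item further new vertices carry the vectors of $\Sigma_1$, $\Sigma_2$, $\phi_S^{-1}(\Sigma_3)$, and $\phi_{\overline Y}^{-1}(\Sigma_4)$.
\end{itemize}
The last item makes sense because $S$ and $\overline Y$ are independent. The number of new vertices is $1+3+3\cdot44+36=172$. Note that $X\cup Y$ is independent in $\bt(X,Y)$, and that $t_x$ depends linearly on the address of~$x$.
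\end{definition}

\begin{lemma}
\label{lem:adder}
Let $\bt=\bt(X,Y)$. Let $\vv$ be a configuration in a separate lattice~$\Lambda$, whose vertex set contains $X\cup Y$ but none of the new vertices. Assume that the vectors $v_y$, $y\in Y$, are pairwise orthogonal and sum to zero. Let $x\in X$ be selectable, and let $\vv'$ be obtained from $\vv$ by adding to $v_x$ an integer combination of the $v_y$, $y\in Y$. Then
\[
Q(\vv+\bt)\sim_X Q(\vv'+\bt).
\]
\end{lemma}

\begin{proof}
Put $u_k=v_{y_k}+t_{y_k}$ for $0\le k\le m$, where $v_{y_0}=0$. These vectors are pairwise orthogonal. From now on, $\phi_{\overline Y}$ and $\psi_{\overline Y}$ refer to the vectors $u_k$ rather than~$t_{y_k}$. This does not alter $\phi_{\overline Y}^{-1}(\Sigma_4)$. Indeed, for each vector $\sigma$ of $\Sigma_4$, the number $\omega(\sigma,u_k)=\omega(\sigma,t_{y_k})=\omega(\sigma,f_1)$ does not depend on~$k$, and $\sum u_k=\sum t_{y_k}$ by assumption.

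Let $G$ be the group generated by $e_1,e_2,4f_1,4f_2,u_0,\dots,u_m$, and let $Z=v_x+t_x+G$. Every $z\in Z$ satisfies
\begin{equation}
\label{eq:z}
\omega(z,e_3)=1,\qquad\omega(z,e_4)=\beta_x,\qquad\omega(z,e_2)\equiv1\pmod 4.
\end{equation}
Let $\cc(z)$ be the configuration $\vv+\bt$ with the vector at $x$ replaced by~$z$. Write $z\approx z'$ if $Q(\cc(z))\sim_XQ(\cc(z'))$. Since $v_{y_k}=u_k-u_0-4kf_2\in G$, it is enough to prove that $z\approx z+w$ for every $z\in Z$ and each of the listed generators $w$ of~$G$.

\smallskip
\emph{Step 1: applying the selectors.}
The configuration $\cc(z)$ contains $\Sigma_1$ and $\Sigma_2$, while $\mu_S\cc(z)$ contains $\Sigma_3$, and $\mu_{\overline Y}\cc(z)$ contains~$\Sigma_4$. In each case, the vectors outside $\Sigma_j$ have no component in~$\Xi_j$. In all three configurations, the pairings of a vector with $(e_3,e_4)$ are given by its address if its vertex lies in~$X$, and vanish otherwise. As $x$ is selectable, Lemma~\ref{lem:selector} applies to each $\Sigma_j$, with $q=e_3$ and $r=e_4-\beta_xe_3$.

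The selectors $\Sigma_1$ and $\Sigma_2$ give
\begin{equation}
\label{eq:move1}
z\approx z+w\qquad(w\in4E+4F),
\end{equation}
where $E=\ZZ e_1+\ZZ e_2$ and $F=\ZZ f_1+\ZZ f_2$. Next, let either $R=S$ and $w\in 4F$, or $R=\overline Y$ and $w=4e_1$. Mutate at~$R$, use $\Sigma_3$ or $\Sigma_4$ to add $w$ to the vector at~$x$, and mutate back. This gives
\[
z\approx\phi_R^{-1}(\phi_R(z)+w)=z+w+\psi_R(z)-\psi_R(z+w).
\]
In view of~\eqref{eq:move1}, we conclude that
\begin{equation}
\label{eq:move2}
z\approx z+\psi_R(z)-\psi_R(z+w).
\end{equation}

\emph{Step 2: adding $e_1$ and $e_2$.}
Let $w,w'\in4F$. Move from $z$ to $z+w$ by~\eqref{eq:move1}, apply \eqref{eq:move2} with $R=S$ and the vector $w'-w$, and subtract~$w$. We get
\[
z\approx z+\psi_S(z+w)-\psi_S(z+w').
\]
These displacements lie in $E$, and they do not change when $z$ is translated by~$E$. Hence $z\approx z+e$ for all $e$ in the subgroup $E'\subseteq E$ that they generate together with~$4E$.

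Let $a=\omega(z,e_1)$. By~\eqref{eq:z}, as $w$ ranges over $4F$, the pairings of $z+w$ with $(e_1,e_2)$ range over all integer pairs congruent to $(a,1)$ modulo~$4$. So each of the following cases occurs:
\[
\begin{array}{c|c}
\text{signs of the pairings of $z+w$ with $e_1,\ e_2,\ e_1+e_2$}&\psi_S(z+w)\bmod 4E\\ \hline
(-,-,-)&0\\
(+,-,-)&ae_1\\
(-,+,-)&e_2\\
(+,+,+)&(2a+1)e_1+(a+2)e_2
\end{array}
\]
Thus $E'$ contains $ae_1$, $e_2$, and $(2a+1)e_1$. It follows that $E'=E$.

\smallskip
\emph{Step 3: adding $u_j$.}
Let $s,N\in\ZZ$. By Step~2, we may translate $z$ by $-se_1-Ne_2$, apply \eqref{eq:move2} with $R=\overline Y$, and translate back. Since $\omega(e_1,u_k)=-1$ and $\omega(e_2,u_k)=-4k$, this gives $z\approx z+\delta_s$, where
\[
\delta_s=\sum_{k=0}^m\theta(\gamma_k+s)\,u_k,\qquad
\gamma_k=\omega(z,u_k)+4kN,\qquad
\theta(c)=[c]_+-[c-4]_+ .
\]
Fix $N$ so large that any two of the numbers $\gamma_k$ differ by at least~$4$. The difference $\theta(c+1)-\theta(c)$ equals $1$ for $0\le c\le3$ and vanishes for all other integers~$c$. Hence for $s=-\gamma_j$ we have $\delta_{s+1}=\delta_s+u_j$. The numbers $\gamma_k$ are the same for $z+u_j$ as for~$z$, so
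\[
z\approx z+\delta_{s+1}=(z+u_j)+\delta_s\approx z+u_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $g=\lfloor n/2\rfloor$, so that $\lfloor 3n/2\rfloor=n+g$.

We start with the lower bound. Mutation preserves the rank of the matrix of a quiver \cite[Lemma~3.2]{BFZ}; this is also seen by applying Lemma~\ref{lem:vectors} to a basis. Let $Q$ be $n$-universal, with $N$ vertices. Some $Q'\sim Q$ has $g$ disjoint arrows as a full subquiver, so the rank is at least~$2g$. Some $Q''\sim Q$ has a zero $n\times n$ principal submatrix, so the rank is at most $2(N-n)$. Hence $N\ge n+g$.

For the upper bound, we combine three adders. Take disjoint sets
\begin{align*}
X'&=\{x_1,\dots,x_{n-1},x'\}\cup\{\text{four \emph{blank} vertices}\},\\
X''&=\{x_n,x''\}\cup\{\text{four \emph{blank} vertices}\},\\
Y&=\{y_1,\dots,y_{g+1}\},
\end{align*}
each enumerated in the order shown, and let $X=X'\cup X''$. Give $x_k$, $x'$, $x''$ the addresses $(1,k)$, $(1,-1)$, $(1,-2)$, respectively. In each of the sets $X'$ and $X''$, give the blank vertices the addresses $(1,0)$, $(0,1)$, $(\alpha,0)$, $(0,\beta)$, with $\alpha$ and $\beta$ chosen so that the addresses in that set sum to zero. Every non-blank vertex is then selectable in~$X$, hence also in $X'$ or~$X''$. Form the adders
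\[
\bt_1=\bt(X',X''),\qquad\bt_2=\bt(X'',X'),\qquad\bt_3=\bt(X,Y)
\]
in separate lattices, with disjoint sets of new vertices.

Let $\Lambda$ have a basis $a_1,\dots,a_g,a_1^*,\dots,a_g^*$ with
\begin{equation}
\label{eq:Lambda}
\omega(a_i,a_j^*)=\delta_{ij},\qquad \omega(a_i,a_j)=\omega(a_i^*,a_j^*)=0.
\end{equation}
For $\zz=(z_1,\dots,z_n)\in\Lambda^n$, define a configuration $\vv(\zz)$ on $X\cup Y$ as follows. Place $z_k$ at~$x_k$, place $a_k^*$ at $y_k$ for $k\le g$, and place $0$ at the blank vertices. Choose the vectors at $x'$, $x''$, $y_{g+1}$ so that the sum over each of the sets $X'$, $X''$, $Y$ is zero. The quiver
\[
U(\zz)=Q(\vv(\zz)+\bt_1+\bt_2+\bt_3)
\]
has $(n+10)+(g+1)+3\cdot172=n+g+527$ vertices. Its restriction to $\{x_1,\dots,x_n\}$ has the matrix $(\omega(z_i,z_k))$. We will show that
\[
U_n=U(a_1,\dots,a_g,0,\dots,0)
\]
is $n$-universal. We claim that the following operations preserve the mutation class of~$U(\zz)$:
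\begin{itemize}
\item[(i)] adding $\pm z_j$ to $z_i$, provided that exactly one of $i,j$ equals~$n$, and that $z_1,\dots,z_n$ lie in the span of $a_1,\dots,a_g$;
\item[(ii)] adding an integer combination of $a_1^*,\dots,a_g^*$ to any~$z_i$.
\end{itemize}

For (i), suppose that $j=n$. We apply Lemma~\ref{lem:adder} to the adder $\bt_1$ and the configuration $\vv(\zz)+\bt_2+\bt_3$. The vectors of this configuration at $X''$ are pairwise orthogonal. Their components in $\bt_2$ and $\bt_3$ depend linearly on the addresses, so these vectors sum to zero. For the same reason, $z_j$ is an integer combination of them: take the vector at~$x_j$, subtract the vector at the blank with address $(1,0)$, and subtract $j$ times the vector at the blank with address $(0,1)$. Two applications of the lemma now add $\pm z_j$ at $x_i$ and $\mp z_j$ at~$x'$, which is operation~(i). The case $i=n$ is the same, with $(X',x',\bt_1)$ and $(X'',x'',\bt_2)$ interchanged.

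For (ii), apply Lemma~\ref{lem:adder} to the adder $\bt_3$ and the configuration $\vv(\zz)+\bt_1+\bt_2$, whose vectors at $Y$ are $a_1^*,\dots,a_g^*$ and $-\sum a_k^*$. Again we use it twice, at $x_i$ and then at $x'$ or~$x''$.

Now let $T$ be any skew-symmetric integer $n\times n$ matrix. By the skew normal form \cite[Theorem~IV.1]{Newman}, there are $P\in \mathrm{GL}_n(\ZZ)$ and integers $c_1,\dots,c_g$, possibly zero, such that
\[
T_{ik}=\sum_{j=1}^g c_j\,(P_{ij}P_{k,g+j}-P_{i,g+j}P_{kj}).
\]
Negating $c_1$ and the first column of $P$ if necessary, we may assume that $\det P=1$. The elementary matrices appearing in~(i) generate $\mathrm{SL}_n(\ZZ)$, since the remaining elementary matrices are their commutators. So, starting from $U_n$, operations~(i) lead to $z_i=\sum_{j\le g}P_{ij}a_j$ for all~$i$. Operations~(ii) then lead to
\[
z_i=\sum_{j=1}^g\bigl(P_{ij}\,a_j+c_jP_{i,g+j}\,a_j^*\bigr),
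\]
and for these vectors $\omega(z_i,z_k)=T_{ik}$.
\end{proof}

\begin{remark}
We have not tried to optimize the constant $527$. The lower bound is attained for $n=2$, by \cite[Example~2.7]{FIL}. We do not know whether it is attained for any larger~$n$.
\end{remark}

\section{Sparse and planar universal quivers}
\label{sec:sparse}

The matrix of an $n$-universal quiver has rank at least $2\lfloor n/2\rfloor$, so such a quiver has at least $\lfloor n/2\rfloor$ arrows. We now match this order of growth, at a small cost in vertices.

\begin{theorem}
\label{thm:sparse}
Fix $\varepsilon>0$. For every $n\ge2$, there is an $n$-universal quiver with $\frac32n+O(n^\varepsilon)$ vertices and $O(n)$ arrows.
\end{theorem}

We need two lemmas. In the quiver $U_n$, call the vertices $x_k$ $(k<n)$ and $y_k$ $(k\le g)$ \emph{regular of level~$k$}. Call the other $528$ vertices \emph{special}.

\begin{lemma}
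\label{lem:shape}
There is an absolute constant $C$ such that, in the quiver $U_n$:
\begin{itemize}
\item[\rm(a)] the only arrows between regular vertices are single arrows $x_k\to y_k$;
\item[\rm(b)] if $i$ is regular of level $k$ and $w$ is special, then $b_{iw}=\lambda+\nu k$ for some integers $\lambda,\nu$ with $|\lambda|,|\nu|\le C$;
\item[\rm(c)] if $w$ and $w'$ are special, then $|b_{ww'}|\le Cn^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The adders contribute no arrows inside $X\cup Y$, which gives~(a). Every vector of an adder has bounded $e$- and $\xi$-coordinates, and $f$-coordinates of size $O(n^2)$. If a regular vertex of level $k$ belongs to an adder, then it carries $f_2+f_3+kf_4$ or $f_1+4kf_2$ there. Finally, the pairings in $\Lambda$ are $0$ or $\pm1$, except that the pairing of $x'$ with $y_{g+1}$ is~$g$. These facts give (b) and~(c).
\end{proof}

We will replace parallel arrows by paths through auxiliary vertices. Mutation commutes with deleting other vertices, so any quiver that can be turned into $U_n$ by mutations and deletions is $n$-universal.

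\begin{definition}
Suppose that some vertices of a quiver are declared \emph{auxiliary}, and that $w$ is not one of them. An \emph{in-funnel} at $w$ is a set $F$ of auxiliary vertices such that the restriction to $F$ is acyclic, each arrow leaving $F$ ends at~$w$, and each arrow entering $F$ starts at a non-auxiliary vertex other than~$w$. \emph{Out-funnels} are defined by reversing all arrows.
\end{definition}

\begin{lemma}
\label{lem:funnel}
An in-funnel $F$ at $w$ can be removed by mutations and deletions at its vertices, with only the following effect on the rest of the quiver: each $b_{iw}$ increases by the number of paths $i\to\cdots\to w$ of length at least $2$ whose inner vertices lie in~$F$. The dual statement holds for out-funnels.
\end{lemma}

\begin{proof}
Choose a sink $s$ of the restriction to~$F$, mutate at~$s$, and delete it. This replaces each path $i\to s\to w$ by an arrow $i\to w$. For $i\in F$ nothing cancels, as there are no arrows from $w$ to~$F$. So $F\setminus\{s\}$ is an in-funnel, and we conclude by induction.
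\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We may assume that $\varepsilon\le\frac12$. Let $t=\lceil n^\varepsilon\rceil\ge2$. By Lemma~\ref{lem:shape}, there is an integer $d$, depending only on $\varepsilon$, such that all arrow multiplicities in $U_n$ are less than~$t^d$.

Attach to each special vertex $w$ an in-funnel with vertices $w_{j,c}$, for $0\le j<d$ and $1\le c\le t$. It has $c$ arrows from $w_{j,c}$ to $w_{j-1,t}$, where $w_{-1,t}$ means~$w$. There are $ct^j$ paths from $w_{j,c}$ to~$w$ in this funnel. Attach also a reversed copy as an out-funnel. Altogether we have added $O(t)$ vertices and $O(t^2)=O(n)$ arrows.

Consider a bundle of $b$ parallel arrows $i\to w$ in $U_n$, with $w$ special. Write $b=\sum c_jt^j$ in base~$t$, and replace the bundle by one arrow $i\to w_{j,c_j}$ for each nonzero digit~$c_j$. Treat the bundles from special to regular vertices dually. There are $O(n)$ bundles, so the resulting quiver has $O(n)$ arrows. By Lemma~\ref{lem:funnel}, removing the funnels recovers~$U_n$.
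\end{proof}

Funnels of a different shape lead to planar quivers.

\begin{theorem}
\label{thm:planar}
For every $n\ge2$, there is a planar $n$-universal quiver with $O(n)$ vertices and $O(n)$ arrows.
\end{theorem}

\begin{proof}
This time, attach to each special vertex $w$ of $U_n$ an in-funnel with vertices $w_{j,k}$, for $0\le j\le2$ and $1\le k\le n$, and arrows
\[
w_{j,k}\to w_{j,k-1}\ \ (k\ge2),\qquad w_{j,k}\to w_{j-1,k}\ \ (j\ge1),\qquad w_{0,1}\to w.
\]
The numbers of paths to $w$ from $w_{0,k}$, $w_{1,k}$, $w_{2,k}$ are $1$, $k$, $\binom{k+1}2$. Attach a reversed copy as well. Assign level $k$ to $w_{j,k}$ and its copy, and level $0$ to the special vertices.

Erase the original arrows at the special vertices, and encode them as follows, so that Lemma~\ref{lem:funnel} recovers~$U_n$. An entry $b_{iw}=\lambda+\nu k$ as in Lemma~\ref{lem:shape}(b) is encoded by $\lambda$ arrows $i\to w_{0,k}$ and $\nu$ arrows $i\to w_{1,k}$; for a negative coefficient, use the out-funnel instead. A positive entry between two special vertices is at most $Cn^2$. It is thus a sum of at most $2C$ copies of $\binom{n+1}2$, at most one smaller number $\binom{k+1}{2}$, and a remainder not exceeding~$n$. So it is encoded by $O(1)$ arrows.

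In the resulting $n$-universal quiver, each level has $O(1)$ vertices, and all degrees are bounded. Apart from $O(1)$ \emph{long} arrows, every arrow joins equal or consecutive levels. Place the vertices generically on a parabola, in the order of their levels. Draw the arrows as chords, slightly separating parallel ones. An arrow that is not long crosses $O(1)$ others, and a long arrow crosses $O(n)$ others. So there are $O(n)$ crossings.

It remains to apply \cite[Lemma~2.19]{FIL}: a quiver with $k$ vertices and $\ell$ arrows, drawn with $m$ simple crossings, can be obtained by mutations and deletions from a planar quiver with $k+5m$ vertices and $\ell+8m$ arrows.
\end{proof}

\begin{corollary}
For every $n\ge 2$, each of the following classes contains an $n$-universal quiver with $O(n)$ vertices and $O(n)$ arrows:
\begin{itemize}
\item quivers of plabic graphs, in the sense of \cite[Definition~3.2]{FIL};
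\item quivers in which no vertex meets more than three arrows.
\end{itemize}
\end{corollary}

\begin{proof}
Start with the quiver of Theorem~\ref{thm:planar}. By \cite[proof of Theorem~3.6]{FIL}, a planar quiver with $k$ vertices and $\ell$ arrows is a full subquiver of a plabic graph quiver with $O(k+\ell)$ vertices and arrows. This gives the first statement.

For the second, eliminate sources and sinks by adding two vertices $s\to s'$, with arrows $s'\to i\to s$ for every old vertex~$i$. By \cite[Proposition~2.16]{FIL}, a quiver with $k$ vertices, $\ell$ arrows, and no sources or sinks can be obtained by mutations and deletions from a quiver with $2\ell-k$ vertices, all of degree at most~$3$.
\end{proof}

\section{Frozen vertices and skew-symmetrizable matrices}
\label{sec:frozen}

In Section~\ref{sec:main}, we mutated at the vertices $x_1,\dots,x_n$ that support the target quiver. This cannot be avoided with only $\frac32n+O(1)$ vertices.

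\begin{definition}
A quiver $Q$ is \emph{strongly $n$-universal} if it has an $n$-element set of vertices $X$ such that every quiver on the vertex set $X$ is the restriction to $X$ of some $Q'\sim_XQ$.
\end{definition}

The quivers with $2n^2-n$ vertices constructed in \cite[Theorem~2.12]{FIL} have this property. The upper bound below is smaller than $2n^2-n$ for all $n\ge11$.

\begin{theorem}
\label{thm:strong}
Let $n\ge 2$. There is a strongly $n$-universal quiver with $2n+172$ vertices. Every strongly $n$-universal quiver has at least $2n-1$ vertices.
\end{theorem}

\begin{proof}
Let $X=\{x_1,\dots,x_n\}$, where $x_k$ has address $(1,k)$, and let $Y=\{y_1,\dots,y_n\}$. Take the lattice~\eqref{eq:Lambda} with $g=n-1$. Define $\vv$ by placing $a_k$ at $x_k$ and $a_k^*$ at $y_k$ for $k<n$, with $0$ at $x_n$ and $-\sum a_k^*$ at~$y_n$. The quiver $Q(\vv+\bt(X,Y))$ has $2n+172$ vertices. Given a skew-symmetric integer matrix~$T$, use Lemma~\ref{lem:adder} to add $\sum_{j<k}T_{jk}a_j^*$ to the vector at~$x_k$, for each~$k$. The restriction to $X$ becomes~$T$.

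For the lower bound, let $Q$ be strongly $n$-universal, with vertex set $V$ of size $n+m$. Realize $Q$ by the standard basis of $\ZZ^V\subset\QQ^V$, and let $K=\QQ^{V\setminus X}$. By Lemma~\ref{lem:vectors}, mutations outside $X$ change all vectors only by elements of~$K$. So every attainable quiver on~$X$, viewed as a form on $\QQ^X$, can be written as
\[
T(u,u')=\omega(u+\kappa u,\,u'+\kappa u')
\]
for a linear map $\kappa:\QQ^X\to K$. Write $K=K_0\oplus K_1$, where $K_0$ is the radical of $\omega|_K$, and let $s=\dim K_0$. Since $\omega$ is nondegenerate on~$K_1$, there is an orthogonal projection $\pi:\QQ^V\to K_1$. Let $W$ be the space of vectors in $\QQ^X$ orthogonal to~$K_0$, so that $\dim W\ge n-s$. For $u\in W$, we have
\[
u+\kappa u\in(u-\pi u)+\pi(u+\kappa u)+K_0 ,
\]
and $K_0$ is orthogonal to $W+K$. Hence, for $u,u'\in W$,
\[
T(u,u')-\omega(u-\pi u,\,u'-\pi u')=\omega\bigl(\pi(u+\kappa u),\,\pi(u'+\kappa u')\bigr).
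\]
The form on the right has rank at most $\dim K_1=m-s$. The form on the left has rank at least $\dim W-1$ for all $T$ in a nonempty Zariski open set of alternating forms, and in particular for some integer~$T$. Therefore $m\ge n-1$.
\end{proof}

Let $D=\operatorname{diag}(d_1,\dots,d_n)$ have positive integer diagonal entries. Following \cite[Section~4]{FIL}, a skew-symmetrizable matrix is \emph{$D$-universal} if every integer matrix $B$ with $DB$ skew-symmetric occurs as a principal submatrix in its mutation class. (Matrix mutation is given by~\eqref{eq:mutation}, with $[-b_{kj}]_+$ in place of $[b_{jk}]_+$.) Such matrices of size $2n^2-n$ are constructed in \cite[Theorem~4.7]{FIL}. Combining the rescaling argument given there with Theorem~\ref{thm:strong}, we get linear size whenever the number of distinct $d_i$ is bounded.

\begin{corollary}
If $d_1,\dots,d_n$ take $r$ distinct values, then there is a $D$-universal matrix of size at most $(r+1)n+86r(r+1)$.
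\end{corollary}

\begin{proof}
For each unordered pair $\{d,d'\}$ of these values, possibly equal, let $X=\{i:d_i\in\{d,d'\}\}$ and $\gamma=\gcd(d,d')$. If $|X|\ge2$, take the matrix constructed in Theorem~\ref{thm:strong} for the set~$X$. It vanishes on $X\times X$ and has $|X|+172$ auxiliary indices. Multiply its column $i$ by $d_i/\gamma$, for each $i\in X$. Add up all these matrices, keeping their auxiliary indices disjoint. The sum has size at most $n+rn+172\binom{r+1}2$. It is skew-symmetrizable, with weight $d_i$ at $i\in\{1,\dots,n\}$ and the respective weight $\gamma$ at each auxiliary index.

A mutation at an auxiliary index affects only its own summand, and commutes with the rescaling of the columns in~$X$. If $DB$ is skew-symmetric and $\{d_i,d_j\}=\{d,d'\}$, then $(b_{ij},b_{ji})=(k_{ij}d_j/\gamma,\,-k_{ij}d_i/\gamma)$ for an integer~$k_{ij}$, because $d_i/\gamma$ and $d_j/\gamma$ are coprime. In the summand for $\{d,d'\}$, use mutations that produce, before rescaling, the entries $k_{ij}$ at these pairs and zeros elsewhere on $X\times X$. Once this is done in every summand, the restriction to $\{1,\dots,n\}$ is~$B$.
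\end{proof}

\end{document}
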